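\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{coralpha}[teoalpha]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\bar J_{d,g}}
\newcommand{\Mc}{\overline M_g}
\newcommand{\Ms}{\overline{\mathcal M}_g}
\newcommand{\wt}{\widetilde}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Singularities of the universal compactified Jacobian]
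{The non-canonical locus and the pluricanonical forms of the universal compactified Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Casalaina-Martin, Kass and Viviani asserts that the universal compactified Jacobian has canonical singularities in genus at least four. We show that the assertion is false as stated, in every degree and every such genus, and we give a short proof of its sharp correction: the singularities are canonical exactly outside one irreducible subvariety of codimension three. We also show that global pluricanonical forms extend to any resolution, so that the applications to birational geometry remain valid. The proof replaces the study of the local rings by an estimate for the volume of a degenerating Jacobian.
\end{abstract}

\maketitle

\section*{Introduction}

The Jacobian of a smooth curve carries a translation-invariant volume form, and its total volume grows only logarithmically when the curve acquires nodes. In this paper we use this classical fact to control the singularities of the universal compactified Jacobian $\pi:\J\to\Mc$ of degree $d$ and genus $g$, constructed by Caporaso \cite{Cap} and Pandharipande \cite{Pan}. The ground field is algebraically closed of characteristic zero.

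The main theorem of Casalaina-Martin--Kass--Viviani \cite[Thm.~7.4]{CMKV} states that $\J$ has canonical singularities for all $g\ge4$ and all $d$. \emph{We cannot prove that statement, because it is false.} We give a counterexample for every such $g$ and $d$, and we prove the statement on the largest open set where it holds.

To describe this set, fix an integer $e$ with $|e-\frac d{2g-2}|\le\frac12$. Consider the pairs $(E\cup_pC',L)$, where $E$ is a smooth elliptic curve with $j$-invariant $0$, $C'$ is a smooth curve of genus $g-1$ meeting $E$ at the single node $p$, and $L$ is a line bundle of degree $d$ with $L|_E\cong\OO_E(ep)$. Let $Z\subset\J$ be the closure of the set of points they define. It is irreducible of dimension $(3g-5)+(g-1)$, hence of codimension three.

\begin{teoalpha}\label{T:A}
Let $g\ge4$ and $d\in\bbZ$. Then $\J$ is $\bbQ$-Gorenstein, and the locus where its singularities are not canonical is exactly $Z$. At a general point of $Z$ it has a quotient singularity of type $\frac16(1,1,2)\times\bbA^{4g-6}$.
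\end{teoalpha}

This also corrects the earlier statement of Bini--Fontanari--Viviani \cite[Thm.~1.4]{BFV} for $\gcd(d+1-g,2g-2)=1$. The disagreement with \cite{CMKV} comes from one inverted eigenvalue (Remark \ref{R:error}). It does not affect the results of that paper on cographic toric rings.

No exception is needed if the automorphisms of the curves are retained. Let $\bar{\mathcal J}_{d,g}$ be the normalization of the main component of $\J\times_{\Mc}\Ms$, where $\Ms$ is the stack of stable curves. It is a Deligne--Mumford stack with coarse space $\J$.

\begin{teoalpha}\label{T:B}
Let $g\ge4$ and $d\in\bbZ$. Then $\bar{\mathcal J}_{d,g}$ has invertible canonical sheaf and canonical singularities.
\end{teoalpha}

In \cite{BFV,CMKV}, canonical singularities serve to lift pluricanonical forms to a resolution. This consequence also holds without exception. As usual, $\lambda$ and $\delta$ are the Hodge and boundary classes on $\Ms$.

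\begin{teoalpha}\label{T:C}
Let $g\ge4$ and $d\in\bbZ$, and let $\wt J\to\J$ be a resolution of singularities. For every $m\ge1$,
$$H^0(\wt J,mK_{\wt J})=H^0(\J^{\rm reg},mK_{\J})\cong H^0\bigl(\Ms,m(14\lambda-2\delta)\bigr).$$
\end{teoalpha}

The analogous extension theorems are due to Harris--Mumford \cite[Thm.~1]{HM} for $\Mc$ and to Farkas--Verra \cite[Thm.~1.1]{FV} for the universal symmetric products. The formula $K_{\J}=\pi^*(14\lambda-2\delta)$ is \cite[Thm.~1.5]{BFV}. From Theorem \ref{T:C} we recover the Kodaira dimension stated in \cite{CMKV}.

\begin{coralpha}\label{C:D}
For every $d$, the Kodaira dimension of $\J$ is $-\infty$ for $g\le9$, is $0$ for $g=10$, is $19$ for $g=11$, and is $3g-3$ for $g\ge12$.
\end{coralpha}

The difficulty addressed in \cite{CMKV} is that $\J$ need not have finite quotient singularities. It is handled there through deformations of torsion-free sheaves, Luna slices, toric rings of graphs, and a Reid--Tai criterion for singular toric varieties. We need none of these. Over the deformation space of a stable curve we write down a generator of the canonical sheaf, which requires knowing the space only in codimension one. Integrating it over the Jacobians bounds all discrepancies at once in terms of coordinates on the base (Proposition \ref{P:key}). The theorem of Harris--Mumford on automorphisms of stable curves, also an input to \cite{CMKV}, then leaves only elliptic tails, and these are settled by a congruence.

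Several of the ideas are borrowed. The comparison with $\Mc$ follows \cite{BFV,CMKV,FV}, and the use of inertia groups and ages is the method of Reid and Tai \cite{Reid,Tai}. The relation between discrepancies and integrability is standard \cite[\S3]{Kol}, as is the logarithmic growth of periods \cite{Fay}. The closest precedent we know for our argument is the work of Ma \cite{Ma}, who integrates over the fibers of Kuga varieties to bound poles along boundary divisors, without describing the boundary. We insert a weight in the integral so that it also detects ages.

Section \ref{S:prelim} collects the results that we quote and two elementary lemmas. Section \ref{S:vol} contains the volume estimate and the proof of Theorem \ref{T:B}. In Section \ref{S:sing} we give the counterexample and prove Theorem \ref{T:A}. Theorem \ref{T:C} and Corollary \ref{C:D} are proved in Section \ref{S:bir}.

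\section{Preliminaries on curves and quotients}\label{S:prelim}

We begin by fixing notation. The spaces above are defined over $\overline{\bbQ}$, and our statements are unchanged by extensions of algebraically closed fields, so we work over $\bbC$. We fix $g\ge4$ and $d$, and put $n=3g-3$.

\subsection{The universal compactified Jacobian}\label{SS:J}

By a sheaf on a stable curve $C$ we mean a rank one torsion-free sheaf of degree $d$. Stability refers to the polarization $\omega_C$, and $\gr I$ is the polystable sheaf associated with a semistable sheaf $I$.

\begin{teo}[\cite{Cap,Pan}]\label{T:Cap}
The variety $\J$ is normal, irreducible and projective, and all fibers of $\pi$ have dimension $g$. Its points are the isomorphism classes of pairs $(C,I)$ with $C$ stable and $I$ polystable. A flat family of semistable sheaves on a family of stable curves over $S$ induces a morphism $S\to\J$, given on points by $s\mapsto(C_s,\gr I_s)$.
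\end{teo}

We need to know the semistable sheaves only on curves with at most one node. On an irreducible curve every sheaf is stable. If such a curve has one node, the non-invertible sheaves are push-forwards of line bundles from the normalization, and they form a family of dimension $g-1$.

If $C=C_1\cup_pC_2$ with $C_i$ smooth of genus $g_i$, a line bundle $L$ of bidegree $(e,d-e)$ is semistable exactly when
\begin{equation}\label{E:basic}
\left|e-d\,\frac{2g_1-1}{2g-2}\right|\le\frac12 .
\end{equation}
Such an integer $e$ always exists. If the inequality is strict, $L$ is stable. Otherwise $\gr L=L|_{C_1}\oplus L|_{C_2}(-p)$, up to exchanging the indices. In both cases $\gr L$ determines $L$ once $e$ is fixed.

\subsection{Kuranishi families}\label{SS:Kur}

Let $C$ be a stable curve of genus $g$ and put $G=\Aut(C)$. We use an algebraic Kuranishi family $\mathcal C\to B$ for $C$; see \cite[Ch.~XI, XII]{ACG}. Thus $B$ is a smooth irreducible variety of dimension $n$, \'etale over $\Ms$, and $C$ is the fiber over a point $0\in B$. The action of $G$ on $C$ extends to $\mathcal C\to B$ and is faithful on $B$, and $B/G\to\Mc$ is \'etale.

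We take $B$ small enough in the \'etale topology that each node $q$ of $C$ has a smoothing parameter $t_q\in\OO(B)$, so that the family is analytically $xy=t_q$ near $q$. The $t_q$ are part of a system of local coordinates at $0$. For $b$ near $0$, the nodes of $C_b$ correspond to the $q$ with $t_q(b)=0$. We freely replace $B$ by a smaller $G$-stable neighborhood of $0$.

All eigenvalues below are those of the \emph{pull-back} $\phi^*$ on functions and forms. The identification $T_0^\vee B=H^0(C,\Omega^1_C\otimes\omega_C)$ is natural, so it commutes with $\phi^*$.

\subsection{Automorphisms of small age}

Let $\phi\in G$ have order $r>1$, and let $\zeta$ be a primitive $r$-th root of unity. If the eigenvalues of $\phi^*$ on $T_0^\vee B$ are $\zeta^{a_1},\dots,\zeta^{a_n}$ with $0\le a_i<r$, put $\age(\phi,\zeta)=\frac1r\sum a_i$. We call $\phi$ an \emph{elliptic tail automorphism} if $C=E\cup_pC'$, where $E$ is irreducible of arithmetic genus one and meets $C'$ only at $p$, and $\phi$ is the identity on $C'$.

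\begin{teo}[Harris--Mumford {\cite[Thm.~2]{HM}}]\label{T:HM}
If $g\ge4$ and $\age(\phi,\zeta)<1$, then $\phi$ is an elliptic tail automorphism.
\end{teo}

For such an automorphism, let $\xi$ be the scalar by which $\phi^*$ acts on $T_p^\vee E$. It is a primitive $r$-th root of unity. Recall that $r\in\{2,3,4,6\}$, that $r=2$ if $E$ is nodal, and that $r=6$ only if $E$ is smooth with $j(E)=0$.

\begin{lem}\label{L:tail}
Let $\phi$ be an elliptic tail automorphism.
\begin{enumerate}[(i)]
\item The eigenvalues of $\phi^*$ on $H^0(C,\omega_C)$ are $\xi,1,\dots,1$.
\item The eigenvalues of $\phi^*$ on $T_0^\vee B$ are $\xi,\xi^2,1,\dots,1$. The covector $dt_p$ has eigenvalue $\xi$, and $dt_q$ is fixed for every node $q$ of $C'$.
\end{enumerate}
\end{lem}

\begin{proof}
A generator $\alpha$ of $H^0(E,\omega_E)$ does not vanish at $p$, so $\phi^*\alpha=\xi\alpha$. Since $H^0(C,\omega_C)=\bbC\alpha\oplus H^0(C',\omega_{C'})$, we get (i).

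For any node $q$, the line $\bbC\,dt_q$ is the tensor product of the cotangent lines to the two branches at $q$. This gives the eigenvalues of $dt_p$ and $dt_q$. The quotient $T_0^\vee B/\bbC\,dt_p$ is the sum of the cotangent spaces to the deformation spaces of $(C',p)$ and $(E,p)$. The action on the first is trivial. If $E$ is smooth, the second is $H^0(E,\omega_E^{2}(p))=\bbC\alpha^2$, with eigenvalue $\xi^2$. If $E$ is nodal, its involution extends to every deformation of $(E,p)$, so the eigenvalue is $1=\xi^2$.
\end{proof}

\subsection{Inertia groups}

The following standard lemma underlies the Reid--Tai criterion. It involves only the general point of a divisor, so it applies to singular varieties.

\begin{lem}\label{L:inertia}
Let a finite group $G$ act faithfully on a normal variety $Y$ with quotient $Y/G$. Let $F\subset Y$ be a prime divisor with image $D\subset Y/G$. The subgroup fixing $F$ pointwise is cyclic, say of order $r$. Put $\zeta=e^{2\pi i/r}$. This subgroup has a generator $\phi$ for which the following hold.
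\begin{enumerate}[(i)]
\item If $s\ne0$ is a rational function and $\phi^*s=\zeta^as$, then $\ord_Fs\equiv a\pmod r$.
\item If $\Omega\ne0$ is a rational top form and $\phi^*\Omega=\zeta^a\Omega$, then $\ord_F\Omega+1\equiv a\pmod r$.
\item If $\theta\ne0$ is a rational $m$-canonical form on $Y/G$, then $\ord_F\theta+m=r(\ord_D\theta+m)$.
\end{enumerate}
\end{lem}

\begin{proof}
At a general point of $F$, both $Y$ and $F$ are smooth and the stabilizer is the subgroup in question. Linearizing its action gives analytic coordinates $(z,w)$, with $F=\{z=0\}$, in which it is generated by $\phi(z,w)=(\zeta z,w)$. Then $(z^r,w)$ are coordinates on $Y/G$. The three assertions follow by looking at the leading term in $z$.
\end{proof}

\section{The volume form and its orders of vanishing}\label{S:vol}

This section contains the main estimate. We fix a stable curve $C$ and keep the notation of \S\ref{SS:Kur}.

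\subsection{A finite cover}

Let $B^\circ\subset B$ be the locus of smooth fibers without automorphisms. By Theorem \ref{T:Cap} and Zariski's main theorem, the part of $\J\times_{\Mc}B$ over $B^\circ$ is the relative Picard variety $P^\circ$ of degree $d$. Let $X$ be the normalization of the closure of $P^\circ$ in this fiber product, and put
$$f:X\longrightarrow B,\qquad U=\J\times_{\Mc}(B/G).$$
The projection $f$ is projective and $G$-equivariant, and its fibers have dimension $g$. An element $\phi\in G$ acts on $P^\circ$ by $(b,L)\mapsto(\phi(b),\phi_*L)$, where $\phi:C_b\to C_{\phi(b)}$.

The variety $U$ is \'etale over $\J$. Hence it is normal and contains $P^\circ/G$ as a dense open set. The finite birational map $X/G\to U$ is therefore an isomorphism. As $C$ varies, the varieties $U=X/G$ form an \'etale cover of $\J$, and the varieties $X$ form an \'etale cover of $\bar{\mathcal J}_{d,g}$.

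Now let $b\in B$ be a point such that $C_b$ has at most one node. Restrict to a neighborhood of $b$ in which every singular fiber has the topological type of $C_b$. If $C_b$ is irreducible, let $P$ be the relative Picard scheme of degree $d$. If $C_b$ is reducible, choose $e$ satisfying \eqref{E:basic}, and let $P$ parametrize the line bundles of degree $d$ that have bidegree $(e,d-e)$ on the reducible fibers. (When $g_1=g_2$, first pass to an \'etale neighborhood on which the components can be labeled.) In either case $P$ is a torsor under the relative generalized Jacobian, so it is smooth and separated over the base.

\begin{lem}\label{L:P}
Over this neighborhood, the identity of $P^\circ$ extends to an open immersion $P\hookrightarrow X$.
\begin{enumerate}[(i)]
\item If $C_b$ is smooth or reducible, it is an isomorphism.
\item If $C_b$ is irreducible and has no automorphisms, then $\dim(X_b\smallsetminus P_b)<g$.
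\end{enumerate}
\end{lem}

\begin{proof}
Poincar\'e bundles exist \'etale locally on $P$, so Theorem \ref{T:Cap} gives a morphism $P\to\J\times_{\Mc}B$. It is quasi-finite, because $\gr L$ determines $L$ and stable curves have finite automorphism groups. Since $P$ is smooth, it lifts to a quasi-finite birational morphism $P\to X$. This is an open immersion by Zariski's main theorem.

In case (i), $P$ is proper over the base, so its image is all of $X$. In case (ii), $B\to\Mc$ is \'etale at $b$, so $X_b=\pi^{-1}([C_b])$. The complement of $P_b$ then consists of the non-invertible sheaves, and has dimension at most $g-1$.
\end{proof}

\subsection{The canonical sheaf}

The invariant relative $1$-forms on the generalized Jacobian, and hence on any torsor under it, are the sections of the Hodge bundle of $\mathcal C\to B$. On a smooth fiber this identification is pull-back along the Abel map $x\mapsto L(x)$. Since $\phi_*(L(x))=(\phi_*L)(\phi(x))$, it commutes with $\phi^*$.

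After shrinking $B$, choose a basis $\alpha_1,\dots,\alpha_g$ of the Hodge bundle and a generator $\beta$ of $\omega_B$. They define a top form on $P^\circ$, hence a rational top form on $X$:
$$\Omega=\beta\wedge\alpha_1\wedge\dots\wedge\alpha_g .$$
The group $G$ acts by a character $\chi$ on the fiber of $\omega_B\otimes\lambda$ at $0$. Replace $\beta\otimes(\alpha_1\wedge\dots\wedge\alpha_g)$ by its $\chi$-isotypic component, which multiplies $\beta$ by a unit near $0$. We may thus assume that
\begin{equation}\label{E:chi}
\phi^*\Omega=\chi(\phi)\,\Omega,\qquad
\chi(\phi)=\det\bigl(\phi^*|_{T_0^\vee B}\bigr)\det\bigl(\phi^*|_{H^0(C,\omega_C)}\bigr).
\end{equation}

\begin{lem}\label{L:gen}
The form $\Omega$ generates $\omega_X$. In other words, $\omega_X=f^*(\omega_B\otimes\lambda)$.
\end{lem}

\begin{proof}
Since $X$ is normal, we need only show that $\ord_F\Omega=0$ for each prime divisor $F\subset X$. The fibers of $f$ have dimension $g$. So either $F$ dominates $B$, or $f(F)$ is a divisor over which $F$ has fibers of dimension $g$. Let $b$ be a general point of $f(F)$. Then $C_b$ has at most one node. If it is irreducible and singular, it is a general such curve, and so has no automorphisms. In every case Lemma \ref{L:P} shows that $F$ meets $P$. On $P$, the form $\Omega$ is regular and nowhere zero.
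\end{proof}

\subsection{The estimate}

Let $Y\to X$ be a proper birational morphism with $Y$ normal. We say that a prime divisor $F\subset Y$ \emph{meets the central fiber} if its image in $B$ contains $0$. By Lemma \ref{L:gen}, the log discrepancy of $F$ over $X$ is the integer
$$A(F)=\ord_F\Omega+1 .$$

\begin{pro}\label{P:key}
Suppose that $F$ meets the central fiber. For any local coordinates $s_1,\dots,s_n\in\OO_{B,0}$ centered at $0$,
$$A(F)\ge1\qquad\text{and}\qquad A(F)\ge\sum_{i=1}^n\ord_Fs_i .$$
\end{pro}

\begin{proof}
For a holomorphic $k$-form $\eta$, write $|\eta|^2=i^{k^2}\eta\wedge\bar\eta$. For $b\in B^\circ$, Riemann's bilinear relations and Hadamard's inequality give
$$V(b):=\int_{\Pic^d(C_b)}|\alpha_1\wedge\dots\wedge\alpha_g|^2
=\det\left(i\int_{C_b}\alpha_j\wedge\bar\alpha_k\right)_{j,k}
\le\prod_{j=1}^g\int_{C_b}|\alpha_j|^2 .$$
(For a normalized basis with period matrix $\tau$, both sides of the equality are $2^g\det\operatorname{Im}\tau$.)

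Cover $C$ by finitely many relatively compact charts of $\mathcal C$. They cover $C_b$ for all $b$ in a small polydisc $W$ around $0$. In a chart away from the nodes, the integral of $|\alpha_j|^2$ over $C_b$ is bounded. In a chart $\{xy=t_q,\ |x|,|y|<\varepsilon\}$ with $\varepsilon\le1$, we have $\alpha_j=u\,dx/x$ with $u$ bounded. The integral there is at most a constant times
$$\int_{|t_q|<|x|<1}\left|\frac{dx}x\right|^2=4\pi\log\frac1{|t_q|}.$$
Hence $V\le M\bigl(1+\sum_q\log|t_q|^{-1}\bigr)^g$ on $W\cap B^\circ$, for some constant $M$. In particular $V\in L^\nu(W)$ for every finite $\nu$.

Let $0\le c<1$. The function $|s_1\cdots s_n|^{-2c}$ lies in $L^{\nu'}(W)$ for some $\nu'>1$. By Fubini's theorem and H\"older's inequality,
$$\int_{f^{-1}(W\cap B^\circ)}|s_1\cdots s_n|^{-2c}\,|\Omega|^2
=\int_{W\cap B^\circ}|s_1\cdots s_n|^{-2c}\,V\,|\beta|^2<\infty .$$
The integral on the left can be computed on $Y$, since $Y$ and $P^\circ$ agree outside sets of measure zero. The preimage of $W$ meets $F$ in a non-empty open set. Near a general point of that set, write $F=\{z=0\}$. The integrand is then $|z|^{2a}$ times a smooth positive volume form, where $a=A(F)-1-c\sum\ord_Fs_i$. Integrability forces $a>-1$, that is,
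$$A(F)>c\sum_{i=1}^n\ord_Fs_i .$$
Taking $c=0$ gives the first inequality, and letting $c\to1$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
By Lemma \ref{L:gen}, $\omega_X$ is invertible. The inequality $A(F)\ge1$ says that $X$ has canonical singularities along $f^{-1}(0)$. The curve $C$ was arbitrary.
\end{proof}

\section{Singularities of $\J$}\label{S:sing}

We now pass from $X$ to its quotient $U=X/G$.

\subsection{The counterexample}

The next result uses only Lemmas \ref{L:tail} and \ref{L:P}(i), and is independent of the volume estimate.

\begin{pro}\label{P:counter}
Let $(C,L)=(E\cup_pC',L)$ be one of the pairs defining $Z$, and assume that $(C',p)$ has no automorphisms. At the corresponding point, $\J$ is analytically isomorphic to $\frac16(1,1,2)\times\bbA^{4g-6}$. This singularity is not canonical.
\end{pro}

\begin{proof}
Here $G$ is cyclic of order $6$, generated by the elliptic tail automorphism $\phi$ with $\xi=\zeta=e^{2\pi i/6}$. By Lemma \ref{L:P}(i) we may assume that $X=P$, with $G$ acting by push-forward. A line bundle on $C$ is determined by its restrictions to $E$ and $C'$, so the point $x=[L]\in X$ is fixed by $\phi$. There is an equivariant exact sequence
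$$0\longrightarrow T_0^\vee B\longrightarrow T_x^\vee X\longrightarrow H^0(C,\omega_C)\longrightarrow0 .$$
By Lemma \ref{L:tail}, the eigenvalues of $\phi^*$ on $T_x^\vee X$ are $\zeta,\zeta,\zeta^2,1,\dots,1$. Linearizing the action gives the first assertion.

Let $u_1,u_2,u_3$ be coordinates on $\bbA^3$ of weights $1,1,2$. The action is free in codimension one, so the invariant form $\theta=(du_1\wedge du_2\wedge du_3)^{\otimes3}$ generates $\OO(3K)$ on $\bbA^3/G$. Put $z=u_1^6$, $v=u_2/u_1$ and $w=u_3/u_1^2$. An invariant monomial $u_1^au_2^bu_3^c$ equals $z^{(a+b+2c)/6}v^bw^c$, so we obtain a birational morphism $\operatorname{Spec}\bbC[z,v,w]\to\bbA^3/G$. On its source,
$$\theta=6^{-3}\,z^{-1}(dz\wedge dv\wedge dw)^{\otimes3}.$$
Thus the divisor $\{z=0\}$ has discrepancy $-1/3$.
\end{proof}

\begin{rem}\label{R:error}
In Case 2-i of the proof of \cite[Thm.~7.4]{CMKV}, the weights of this automorphism on the smoothing parameter, the modulus of $E$ and $\Pic(E)$ are taken to be $(1,2,5)$, instead of $(1,2,1)$. The last weight is computed there for the action $L\mapsto\phi^*L$. But the action that covers $b\mapsto\phi(b)$, and so matches the first two weights, is its inverse $L\mapsto\phi_*L$. Since the point is decisive, we give two further checks.
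\begin{enumerate}[(i)]
\item Let $E_a$ be the curve $y^2=x^3+ax+1$, with coordinate $z=x/y$ at the point $p$ at infinity, and let $w$ be a coordinate on $C'$ at $p$. Let $C_{t,a}$ be obtained by plumbing $E_a$ and $C'$ with $zw=t$. The map $(x,y)\mapsto(\zeta^{-2}x,\zeta^{-3}y)$ is an isomorphism $E_a\to E_{\zeta^2a}$ that multiplies $z$ by $\zeta$. It therefore induces $C_{t,a}\cong C_{\zeta t,\zeta^2a}$. If $q_u$ is the point $z=u$, the same map carries $\OO(q_u+(e-1)p)$ to $\OO(q_{\zeta u}+(e-1)p)$. So the weights of $(t,a,u)$ are $(1,2,1)$.
\item By \cite[Thm.~1.5]{BFV}, which is quoted in \cite{CMKV}, the canonical class is the pull-back of $14\lambda-2\delta$. The fibers of $\lambda$ and of $\OO(-\delta)$ at $C$ both have weight $1$. The weights on $T_x^\vee X$ must therefore add up to $14+2\equiv4\pmod6$. This holds for $(1,2,1)$ and fails for $(1,2,5)$.
\end{enumerate}
\end{rem}

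\subsection{The non-canonical locus}

We return to an arbitrary stable curve $C$.

\begin{pro}\label{P:dich}
Let $Y\to X$ be a $G$-equivariant proper birational morphism with $Y$ normal, and let $F\subset Y$ be a prime divisor meeting the central fiber. Let $r$ and $\phi$ be as in Lemma \ref{L:inertia}. Then one of the following holds.
\begin{enumerate}[(a)]
\item $A(F)\ge r$.
\item $A(F)=4$, $r=6$, and $\phi$ is an elliptic tail automorphism of $C=E\cup_pC'$. Moreover $\ord_Ft_p>0$, and $\ord_Ft_q=0$ for every other node $q$ of $C$.
\end{enumerate}
\end{pro}

\begin{proof}
Assume that $A(F)<r$. Since $A(F)\ge1$, we have $r>1$. Choose local coordinates $s_i$ at $0$ with $\phi^*s_i=\zeta^{a_i}s_i$ and $0\le a_i<r$. The integer $\ord_Fs_i$ is non-negative and congruent to $a_i$ modulo $r$, so it is at least $a_i$. Proposition \ref{P:key} gives
$$r>A(F)\ge\sum a_i=r\cdot\age(\phi,\zeta).$$
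By Theorem \ref{T:HM}, $\phi$ is an elliptic tail automorphism. Thus $r\in\{2,3,4,6\}$ and $\xi=\zeta^{\pm1}$. By Lemma \ref{L:tail} and \eqref{E:chi}, we have $\phi^*\Omega=\xi^4\Omega$.

\smallskip
\noindent\emph{Case 1: $r=2$ or $4$.} The form $\Omega$ is invariant, so $r$ divides $A(F)$ by Lemma \ref{L:inertia}(ii). This contradicts $0<A(F)<r$.

\smallskip
\noindent\emph{Case 2: $r=3$, or $r=6$ and $\xi=\zeta^{-1}$.} The age is $(1+2)/3$ or $(5+4)/6$ respectively. This contradicts $\age(\phi,\zeta)<1$.

\smallskip
\noindent\emph{Case 3: $r=6$ and $\xi=\zeta$.} Now $A(F)\equiv4\pmod6$, so $A(F)=4$. The curve $E$ is smooth and $\phi$ fixes each node of $C$, so $\phi$ preserves the ideal of each smoothing parameter in $\OO_{B,0}$. Replace these parameters by their eigencomponents, which changes them only by units. By Lemma \ref{L:tail}(ii) we then have $\phi^*t_p=\zeta t_p$, and $\phi^*t_q=t_q$ for $q\ne p$. Hence $\ord_Ft_p\equiv1\pmod6$. For $q\ne p$, the integer $\ord_Ft_q$ is divisible by $6$, and is at most $4$ by Proposition \ref{P:key}. So it is zero, and (b) holds.
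\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
First apply Proposition \ref{P:dich} to $Y=X$. Every prime divisor of $X$ has $A(F)=1$, so those meeting the central fiber have $r=1$. After shrinking $B$, the map $X\to U$ is therefore unramified in codimension one. By \eqref{E:chi} and Lemma \ref{L:gen}, the form $\Omega^{\otimes|G|}$ descends to a generator of $\OO_U(|G|K_U)$. Hence $\J$ is $\bbQ$-Gorenstein.

Let $\mu:\wt J\to\J$ be a resolution. The non-canonical locus is the union of the closed sets $\mu(D)$, over the prime divisors $D\subset\wt J$ with discrepancy $a(D)<0$. It contains $Z$ by Proposition \ref{P:counter}. It remains to show that each such $\mu(D)$ lies in $Z$.

Given any prime divisor $D\subset\wt J$ and any point $(C,I)\in\mu(D)$, form $X$ and $U$ for the curve $C$. Let $Y$ be the normalization of $\wt J\times_{\J}U$ in the function field of $X$. Then $Y\to X$ is proper, birational and $G$-equivariant, and $Y/G$ is \'etale over $\wt J$. Choose a prime divisor $F\subset Y$ over $D$ whose image in $X$ contains a point $x\in f^{-1}(0)$ lying over $(C,I)$. Lemma \ref{L:inertia}(iii), applied to $\Omega^{\otimes|G|}$, gives
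$$a(D)+1=A(F)/r .$$

Now suppose that $a(D)<0$, so that $F$ satisfies Proposition \ref{P:dich}(b). Take $(C,I)$ in the dense open subset of $\mu(D)$ where the number of nodes is smallest. If $C$ had a node $q\ne p$, then $t_q$ would not vanish identically on $F$, and the image of $F$ in $B$ would contain curves with fewer nodes than $C$. Hence $C=E\cup_pC'$ with $C'$ smooth, and $j(E)=0$ because $r=6$.

By Lemma \ref{L:P}(i), the point $x$ is a line bundle $L$ of bidegree $(e,d-e)$. Write $L|_E=\OO_E(y+(e-1)p)$ with $y\in E$. Since $\phi$ fixes $F$ pointwise, it fixes $x$, and so it fixes $y$. An automorphism of order $6$ of the elliptic curve $(E,p)$ fixes only $p$, because $1-\zeta$ is a unit of $\bbZ[\zeta]$. Thus $L|_E\cong\OO_E(ep)$ and $(C,I)\in Z$. Taking closures gives $\mu(D)\subset Z$.
\end{proof}

\section{Birational geometry of $\J$}\label{S:bir}

It remains to see that $Z$ imposes no condition on global pluricanonical forms. The reason is that they all vanish to high order along the divisor $\delta_1\subset\Ms$ of curves with an elliptic tail.

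We use two standard computations (see \cite{HM} and \cite[Ch.~3]{HMo}). First, $K_{\Ms}=13\lambda-2\delta$. Second, attach a fixed smooth pointed curve of genus $g-1$ at a base point of a general pencil of plane cubics. The resulting family $R$ has
$$R\cdot\lambda=1,\qquad R\cdot\delta_0=12,\qquad R\cdot\delta_1=-1,\qquad R\cdot\delta_i=0\quad(i\ge2).$$
These families cover a dense subset of the irreducible divisor $\delta_1$. The next lemma is the usual covering curve argument.

\begin{lem}\label{L:base}
Every section of $m(14\lambda-2\delta)$ on $\Ms$ vanishes to order at least $8m$ along $\delta_1$.
\end{lem}

\begin{proof}
Suppose that a non-zero section vanishes to order exactly $l$. It gives a section of $m(14\lambda-2\delta)-l\delta_1$ that is not identically zero on a general $R$. Taking degrees on $R$, we get $m(14-22)+l\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
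We saw that $X\to U$ is unramified in codimension one. So a rational $m$-canonical form $\theta$ on $\J$ is regular on $\J^{\rm reg}$ if and only if its pull-back to each $X$ is regular in codimension one. We have $f_*\OO_X=\OO_B$, since $f$ is proper with connected general fiber and $B$ is normal. By Lemma \ref{L:gen}, the condition therefore means that
$$\theta=h\,\Omega^{\otimes m}\quad\text{on }X,\qquad h\in\OO(B).$$
The identification $\omega_X=f^*(\omega_B\otimes\lambda)$ is canonical. Hence the sections $h\,(\beta\otimes\alpha_1\wedge\dots\wedge\alpha_g)^{\otimes m}$ glue to a section of $m(K_{\Ms}+\lambda)=m(14\lambda-2\delta)$, and every section of this line bundle arises from a unique $\theta$. This gives the isomorphism in the statement.

Regular forms on $\wt J$ give regular forms on $\J^{\rm reg}$. Conversely, let $\theta\ne0$ be regular on $\J^{\rm reg}$, and let $D\subset\wt J$ be a prime divisor. Choose $F$ over $D$ as in the proof of Theorem \ref{T:A}. By Lemma \ref{L:inertia}(iii),
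$$r\,\ord_D\theta=\ord_Fh+m\bigl(A(F)-r\bigr).$$
In case (a) of Proposition \ref{P:dich}, both terms on the right are non-negative. In case (b), $t_p^{8m}$ divides $h$ by Lemma \ref{L:base}, and $\ord_Ft_p\ge1$. The right side is then at least $8m-2m>0$. So $\theta$ is regular on $\wt J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:D}]
For $g\le9$, the variety $\J$ is unirational by Verra \cite[Thm.~1.2]{Ver}. For $g\ge10$, Theorem \ref{T:C} identifies its Kodaira dimension with the Iitaka dimension of $14\lambda-2\delta$. By \cite[Thm.~1.6]{BFV}, a computation on $\Mc$, this is $0$ for $g=10$, $19$ for $g=11$, and $3g-3$ for $g\ge12$.
\end{proof}

\begin{rem}
The descriptions in \cite[\S7.5]{CMKV} of the Iitaka fibration, and of the birational maps between universal Jacobians, use canonical singularities only to identify the pluricanonical systems of $\wt J$ with those of $\J$. They remain valid with Theorem \ref{T:C} in place of \cite[Thm.~7.4]{CMKV}.
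\end{rem}

\begin{thebibliography}{CMKV}

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves, Vol.~II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[BFV]{BFV} G.~Bini, C.~Fontanari and F.~Viviani, \emph{On the birational geometry of the universal Picard variety}, Int. Math. Res. Not. (2012), 740--780; arXiv:1006.0722.

\bibitem[Cap]{Cap} L.~Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. 7 (1994), 589--660.

\bibitem[CMKV]{CMKV} S.~Casalaina-Martin, J.~L.~Kass and F.~Viviani, \emph{The singularities and birational geometry of the universal compactified Jacobian}, arXiv:1408.3494. References are to the arXiv text.

\bibitem[Fay]{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[FV]{FV} G.~Farkas and A.~Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. 88 (2013), 587--611; arXiv:1005.5354.

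\bibitem[HM]{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.

\bibitem[HMo]{HMo} J.~Harris and I.~Morrison, \emph{Moduli of curves}, Grad. Texts in Math. 187, Springer, 1998.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Singularities of pairs}, in: Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem[Ma]{Ma} S.~Ma, \emph{Universal abelian variety and Siegel modular forms}, Algebra Number Theory 15 (2021), 2089--2122; arXiv:1810.04834.

\bibitem[Pan]{Pan} R.~Pandharipande, \emph{A compactification over $\overline M_g$ of the universal moduli space of slope-semistable vector bundles}, J. Amer. Math. Soc. 9 (1996), 425--471.

\bibitem[Rei]{Reid} M.~Reid, \emph{Canonical 3-folds}, in: Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 273--310.

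\bibitem[Tai]{Tai} Y.-S.~Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. 68 (1982), 425--439.

\bibitem[Ver]{Ver} A.~Verra, \emph{The unirationality of the moduli spaces of curves of genus 14 or lower}, Compos. Math. 141 (2005), 1425--1444.

\end{thebibliography}

\end{document}
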